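\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\def\No{{\bf No}}
\def\PA{{\rm PA}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\B{{\mathbb B}}
\def\cR{{\cal R}}
\def\cf{{\rm cf}}
\def\tp{{\rm tp}}
\def\iso{\cong}
\def\rest{{\restriction}}
\def\cat{{}^\frown}
\def\n{\noindent}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bv}[1]{[\![ #1 ]\!]}

\begin{document}

\title{Fields of Surreal Numbers with {\rm PA} Integer Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marker, Schmerl and Steinhorn asked which uncountable real closed fields have an integer part that is a model of Peano Arithmetic. We answer this for Conway's fields $\No(\lambda)$ of surreal numbers born before day $\lambda$. If $\No(\lambda)$ has such an integer part then $\lambda$ is a cardinal, and under GCH the converse holds. In ZFC alone the question is undecidable, even for $\No(\omega_1)$. This field has such an integer part if $2^{\aleph_0}\le\aleph_2$, while for every larger value of the continuum both answers are consistent.
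\end{abstract}

An {\em integer part} of a real closed field $K$ is a discretely ordered subring $M$ such that each $x\in K$ satisfies $m\le x<m+1$ for some $m\in M$. One always exists \cite{MR}, but it need satisfy no more than open induction \cite{S}. We call $M$ a \PA{} {\em integer part} if its nonnegative elements form a model of Peano Arithmetic. D'Aquino, Knight and Starchenko \cite{DKS} proved that a countable non-archimedean real closed field has a \PA{} integer part exactly when it is recursively saturated.

Marker, Schmerl and Steinhorn \cite{MSS} asked what should replace this criterion for uncountable fields. They showed that $\aleph_1$-saturation is not sufficient and that resplendence is not necessary. Their saturated example is a Hahn field, and it fails because it has no exponential function. This obstruction is developed further in \cite{CDK}. It was shown recently that the order type of a model of \PA{} can prevent it from being expanded to a model of true arithmetic \cite{OT}.

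We take up the question for the best known family of uncountable real closed fields. The set $\No(\lambda)$ of surreal numbers \cite{Con} of length less than $\lambda$ is a field exactly when $\lambda$ is an $\varepsilon$-number, that is, $\omega^\lambda=\lambda$. It is then real closed and has an exponential function that makes it an elementary extension of the real exponential field \cite{DE}. Its usual integer part, the ring of omnific integers in it, does not satisfy \PA, since $\sqrt2$ is a quotient of two of its elements. On the other hand, when $\No(\lambda)$ is saturated it is isomorphic to any other saturated real closed field of its size, and so acquires a \PA{} integer part. For the class of all surreal numbers, Ehrlich \cite{E} uses this argument to obtain an isomorphism with a hyperreal field.

In \S\ref{birth} we prove in ZFC that if $\No(\lambda)$ has a \PA{} integer part then $\lambda$ is a cardinal. The main step is that, when $\cf(\lambda)<\lambda$, the definable functions of any such integer part must respect bounds on birthdays. In \S\ref{gch} we deduce a complete characterization under GCH: $\No(\lambda)$ has a \PA{} integer part if and only if it is resplendent, if and only if $\lambda$ is a cardinal. In \S\ref{beyond} we show that for regular $\lambda$ a \PA{} integer part exists whenever $2^{<\lambda}\le\lambda^+$, one cardinal beyond what saturation gives. In \S\ref{indep} we show that this bound cannot be raised, and that for each possible value of the continuum above $\aleph_2$ it is undecidable whether $\No(\omega_1)$ has a \PA{} integer part. Thus the question of \cite{MSS} is independent of ZFC for a single, explicitly defined field.

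The closest earlier work concerns ultrapowers. Esterle characterized $\No(\omega_1)$ as the only $\aleph_1$-saturated real closed field that is an increasing union of subfields containing $\R$ and having no uncountable monotone sequences; see Dales and Woodin \cite{DW}, who study its relation to hyperreal fields, and Aschenbrenner and Pynn-Coates \cite{APC}. Woodin \cite{W} embeds the finite part of an ultrapower $\R^\omega/U$ in this field after adding $\aleph_2$ Cohen reals to a model of CH, and Dumas \cite{Du} treats $\aleph_3$ Cohen reals using a morass. Those results give \PA{} integer parts in particular forcing extensions. Our theorem for $2^{\aleph_0}\le\aleph_2$ needs no forcing, and it applies under Martin's Axiom with $2^{\aleph_0}=\aleph_2$, where no ultrapower $\R^\omega/U$ embeds in $\No(\omega_1)$.

We use the following notation. A model $M$ of \PA{} is identified with its ring of differences, $Q(M)$ is its fraction field and $R(M)$ is its real closure. By \cite{S}, $M$ is an integer part of $R(M)$, so $Q(M)$ is dense in $R(M)$. The integer part of $x$ is $\fl x$. Definable means definable with parameters. Powers such as $2^\beta$, when regarded as ordered sets, are ordered lexicographically. For sequences $f,g$ in a linear order, $f<^*g$ means that $f(n)<g(n)$ for all but finitely many $n<\omega$.

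\section{Birthdays v. Integer Parts}\label{birth}

This section is devoted to the following necessary condition.

\begin{Theorem}\label{card}
Let $\lambda$ be an $\varepsilon$-number. If $\No(\lambda)$ has a \PA{} integer part, then $\lambda$ is a cardinal.
\end{Theorem}

A surreal number $x$ is a sequence of signs of some ordinal length $\ell(x)$, its birthday. Surreal numbers are compared lexicographically, with the absence of a sign lying between $-$ and $+$. We need the following facts; see \cite{G} and \cite{DE}.

\begin{Fact}\label{facts}
{\rm (i)} If $A<B$ are subsets of $\No(\alpha)$, there is $x$ with $A<x<B$ and $\ell(x)\le\alpha$.

{\rm (ii)} $\ell(x+y)$ is at most the natural sum of $\ell(x)$ and $\ell(y)$.

{\rm (iii)} $\No(\omega^{\omega^\gamma})$ is a ring for every $\gamma$, and real numbers have length at most $\omega$.

{\rm (iv)} For infinite $\alpha$, $\No(\alpha)$ has no strictly monotone sequence of length $|\alpha|^+$.
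\end{Fact}

For the rest of the section, $\lambda$ is an $\varepsilon$-number whose cofinality $\theta$ is less than $\lambda$, and $M$ is a \PA{} integer part of $K=\No(\lambda)$. We allow $\lambda$ to be a singular cardinal, as this case is needed in \S\ref{indep}. Recall that $\lambda$ is closed under ordinal addition, multiplication and exponentiation.

Call $X\subseteq K$ {\em early} if $X\subseteq\No(\alpha)$ for some $\alpha<\lambda$. By Fact~\ref{facts}, early sets are bounded in $K$, the ring generated by an early set is early, and $\R$ is early. Call $X$ {\em tame} if there is an early set $Y$ such that each element of $X$ is at finite distance from an element of $Y$. After replacing $Y$ by $Y+\R$ we may take these distances to be infinitesimal. Sums, differences and finite unions of tame sets are tame. So is $cX$ when $X$ is tame and $c\in K$ satisfies $|c|\le 1$.

We begin with a diagonal argument in the style of Hausdorff.

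\begin{Lemma}\label{diag}
Let $X$ be a nonempty set and $\phi:X^\theta\to K$. There are $\alpha<\theta$, $s\in X^\alpha$ and, for each $r\in X$, a sequence $x_r\in X^\theta$ extending $s\cat r$, such that $\{\phi(x_r):r\in X\}$ is early.
\end{Lemma}

\begin{proof}
Let $(\lambda_\alpha)_{\alpha<\theta}$ be cofinal in $\lambda$. If the lemma fails, then for every $\alpha<\theta$ and $s\in X^\alpha$ there is $r$ such that $\ell(\phi(x))\ge\lambda_\alpha$ for all $x$ extending $s\cat r$. Making these choices recursively gives an $x$ with $\ell(\phi(x))\ge\lambda$.
\end{proof}

\begin{Lemma}\label{copy}
Let $\beta<\lambda$ and let $\phi:M^{>0}\to K$ be any function. There is a bounded set $A\subseteq M^{>0}$, order isomorphic to $2^\beta$, such that $\phi(A)$ is early.
\end{Lemma}

\begin{proof}
The ordered set $(2^\beta)^\theta$ is isomorphic to the early set $Z$ of surreal numbers of length $\beta\cdot\theta$. Since $Z-Z$ is early, some $\delta>0$ in $K$ lies below all its positive elements. Choose $a\in K$ above $|z|$ for all $z\in Z$. Then $z\mapsto\fl{(z+a)/\delta}+1$ embeds $Z$ in a bounded part of $M^{>0}$. Apply Lemma~\ref{diag}, with $X=2^\beta$, to the composite of this embedding with $\phi$. The sequences $x_r$ are ordered in the same way as the $r$.
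\end{proof}

\subsection*{Definable functions}

The next lemma is a gliding hump argument. We write a $\theta$-sequence of inputs into the digits of one element of $K$ and let $M$ process all the digits at once. What has already been written disturbs the later digits, so at first we control only a translate of the input.

\begin{Lemma}\label{hump}
Let $b\in M^{>0}$, let $X\subseteq M\cap[0,b)$ be tame, and let $F:M^{\ge0}\to M^{\ge0}$ be definable. Then $F(u+X)$ is tame for some $u\in M\cap[0,b)$.
\end{Lemma}

\begin{proof}
We may assume $X\ne\emptyset$. Put $C=2b$. Since $2^{\omega\cdot\theta}$ contains an increasing sequence of type $\omega\cdot\theta$, Lemma~\ref{copy} gives an increasing sequence $(e_\alpha)_{\alpha<\theta}$ in $M^{>0}$, bounded by some $E\in M$, such that the differences of its terms are infinite and the numbers $t_\alpha=C^{-e_\alpha}$ form an early set. In particular $Ct_\beta/t_\alpha$ is infinitesimal when $\alpha<\beta$.

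For $r\in X$ choose $y_r$, infinitesimally close to $r$, so that the $y_r$ form an early set. Choose a power $\gamma<\lambda$ of $\omega$ such that $\No(\gamma)$ contains the ring generated by $\Q$, $b$, the $t_\alpha$ and the $y_r$.

By recursion on $\beta\le\theta$ we define $z_s\in K$ for $s\in X^\beta$ so that
\begin{equation}\label{inv}
\ell(z_s)\le\gamma\cdot\beta,\quad\hbox{and }\ (z_s-z_{s\rest(\alpha+1)})/t_\alpha\hbox{ is infinitesimal for all }\alpha<\beta.
\end{equation}
Start with $z_\emptyset=0$. Given $z_s$ with $s\in X^\alpha$ and $\alpha<\theta$, let $m=\fl{z_s/t_\alpha}$. Choose $k\in\{0,1\}$ and $q\in\Q$ such that
$$m+kb=Cw_s+u_s\ \hbox{ with }w_s,u_s\in M,\ 0\le u_s<b,\qquad |z_s/t_\alpha+q-m-\tfrac12|<\tfrac14 .$$
For $r\in X$ put
$$z_{s\cat r}=z_s+t_\alpha(kb+q+y_r).$$
The increment has length less than $\gamma$ and absolute value at most $2Ct_\alpha$. The natural sum of $\gamma\cdot\alpha$ and an ordinal below $\gamma$ is less than $\gamma\cdot(\alpha+1)$, so (\ref{inv}) is preserved.

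If $\beta$ is a limit and $s\in X^\beta$, the intervals with endpoints $z_{s\rest(\alpha+1)}\pm t_\alpha$, for $\alpha<\beta$, are strictly nested and their endpoints lie in $\No(\gamma\cdot\beta)$. By Fact~\ref{facts}(i) they have a common point $z_s$ of length at most $\gamma\cdot\beta$. Membership in the interval with index $\alpha+1$ gives the second part of (\ref{inv}) for $\alpha$. As $\gamma\cdot\theta<\lambda$, the construction stays within $K$.

By (\ref{inv}) and the choice of $q$, if $x\in X^\theta$ extends $s\cat r$ and $s\in X^\alpha$, then
\begin{equation}\label{digit}
\fl{C^{e_\alpha}z_x}=Cw_s+u_s+r,\qquad 0\le u_s+r<C.
\end{equation}

For $z\in K$ and $j\in M^{>0}$ let $z[j]=\fl{C^jz}\bmod C$ be the $j$th digit of $z$. The digits up to the $E$th are definable in $M$ from $\fl{C^Ez}$. Choose $D\in M$ greater than all values of $F$ on $[0,C)$, and compute in $M$ the sum
$$\Phi(z)=\sum_{j=1}^{E}F(z[j])\,D^{-j}\in Q(M).$$
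In the situation of (\ref{digit}) we have $z_x[e_\alpha]=u_s+r$, and the preceding digits are determined by $w_s$. Hence
$$D^{e_\alpha}\Phi(z_x)=m_s+F(u_s+r)+\eta,$$
where $m_s\in M$ depends only on $s$, and $0\le\eta<1$.

Apply Lemma~\ref{diag} to $x\mapsto\Phi(z_x)$, obtaining $\alpha$, $s$ and the $x_r$. The set $\{D^{e_\alpha}\Phi(z_{x_r})-m_s:r\in X\}$ is early, and so $F(u_s+X)$ is tame.
\end{proof}

To remove the translation we use the fact that every definable function on a bounded set can be built from remainders and exponentiation, both of which behave well under translation.

\begin{Proposition}\label{bounded}
If $X\subseteq M^{\ge0}$ is tame and $F:(M^{\ge0})^n\to M^{\ge0}$ is definable, then $F(X^n)$ is tame.
\end{Proposition}

\begin{proof}
Choose $b\in M^{>0}$ above $X$. Suppose first that $F(x)=x\bmod D$ for some $D\in M^{>0}$, and take $u$ from Lemma~\ref{hump}. For each $r$, the value $F(r)$ is either $F(u+r)-F(u)$ or $F(u+r)-F(u)+D$. So $F(X)$ is tame.

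Next let $F$ be any definable unary function. Choose $D$ greater than its values on $[0,b)$ and let $a=\sum_{x<b}F(x)D^x$. Apply Lemma~\ref{hump} to a definable function equal to $aD^{2b-x}$ for $x<2b$. For some $u<b$ the set $\{aD^{2b-u-r}:r\in X\}$ is tame. Multiplying by $D^{u-2b}\le1$ and taking integer parts, we see that $\{\fl{a/D^r}:r\in X\}$ is tame. Since $F(r)=\fl{a/D^r}\bmod D$, the first case shows that $F(X)$ is tame.

Finally, the unary case shows that $X+bX+\dots+b^{n-1}X$ is tame, and on $X^n$ the function $F$ is a unary definable function of $x_0+bx_1+\dots+b^{n-1}x_{n-1}$.
\end{proof}

\subsection*{Eventual dominance}

\begin{Proposition}\label{dominance}
For every $\beta<\lambda$ there is a map $j:(2^\beta)^\omega\to M$ such that $f<^*g$ implies $j(f)<j(g)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{copy} we may replace $2^\beta$ by an early set $A\subseteq M^{>0}$. Choose $C\in M$ with $A<C-1$. For $f\in A^\omega$ let $p_n=\sum_{i<n}f(i)C^{-i-1}$. The $p_n$ increase, the $p_n+C^{-n}$ decrease, and all of them lie in the early ring generated by $A\cup\{1/C\}$. So we can choose $z_f$ with $p_n<z_f<p_n+C^{-n}$ for all $n$, in such a way that the $z_f$ form an early set.

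Fix a nonstandard $E\in M^{>0}$ and let $c_f=\fl{C^Ez_f}$. These codes form a tame set. For $c\in M^{\ge0}$ and $0\le i<E$ write $c(i)=\fl{c/C^{E-i-1}}\bmod C$. Then $c_f(i)=f(i)$ for standard $i$.

Let $d(c,c',n)$ be the least $i\ge n$ such that $i\ge E$ or $c(i)\ge c'(i)$. By Proposition~\ref{bounded}, the set of nonstandard values $d(c_f,c_g,n)$, with $f,g\in A^\omega$ and $n<\omega$, is tame. Each of these values is thus at finite distance from an early set $Y$ of positive infinite elements. Choose a positive infinite $w\in K$ below $Y$. Then $N=\fl{w/2}$ is nonstandard and is below all those values.

Put $j(f)=c_f(N)$. If $f(i)<g(i)$ for all standard $i\ge n$, then $d(c_f,c_g,n)$ is nonstandard. It therefore exceeds $N$, and $j(f)<j(g)$.
\end{proof}

\n{\em Proof of Theorem~\ref{card}.}\enspace
Suppose that $\kappa=|\lambda|<\lambda$. Then $\cf(\lambda)<\lambda$, so the results above apply. By the theorem of Milner and Rado \cite{MiR}, every ordinal below $\kappa^+$ is a union of sets $X_n$, $n<\omega$, where $X_n$ has order type at most the ordinal power $\kappa^n$. Taking finite unions, we write $\lambda$ as an increasing union of sets $Z_n$ of order type less than the ordinal power $\beta=\kappa^\omega$. Note that $\beta<\lambda$.

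For $x\in2^\lambda$ let $f_x(n)$ be $x\rest Z_n$, reindexed in increasing order and padded with zeros to an element of $2^\beta$. If $x<y$, then $f_x(n)<f_y(n)$ as soon as $Z_n$ contains the first place where $x$ and $y$ differ. So Proposition~\ref{dominance} gives a strictly increasing map $e:2^\lambda\to\No(\lambda)$.

There is no such map. To see this, we construct $x\in2^\lambda$ and a sign sequence $\sigma$ of length $\lambda$ such that $e(y)$ extends $\sigma\rest\alpha$ whenever $y$ extends $x\rest\alpha$. At stage $\alpha$, if $e(y)<\sigma\rest\alpha$ for every $y$ extending $(x\rest\alpha)\cat0$, put $x(\alpha)=0$ and $\sigma(\alpha)=-$. Otherwise $e(y)>\sigma\rest\alpha$ for every $y$ extending $(x\rest\alpha)\cat1$, and we put $x(\alpha)=1$ and $\sigma(\alpha)=+$. In the end $\ell(e(x))\ge\lambda$, a contradiction.
\qed

\medskip
For regular uncountable $\kappa$, the ordinal $\varepsilon_{\kappa+\kappa}$ has cofinality $\kappa$ and is not a cardinal. With Fact~\ref{facts}(i) and \cite{DE}, this shows that the exponential is not the only obstruction for saturated fields.

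\begin{Corollary}
For every regular uncountable $\kappa$, the field $\No(\varepsilon_{\kappa+\kappa})$ is $\kappa$-saturated and expands to a model of real exponentiation, but it has no \PA{} integer part.
\end{Corollary}

\section{The Characterization under GCH}\label{gch}

We use special models; see \cite[\S5.1]{CK}. A structure of size $\lambda$ is {\em special} if it is the union of an elementary chain $(A_\nu)$, indexed by the infinite cardinals $\nu<\lambda$, with each $A_\nu$ being $\nu^+$-saturated. If $\lambda$ is uncountable and $2^{<\lambda}=\lambda$, then every countable complete theory with infinite models has exactly one special model of size $\lambda$, up to isomorphism.

A real closed field is $\kappa$-saturated, for uncountable $\kappa$, if and only if for all subsets $A<B$ of size less than $\kappa$ there is $x$ with $A<x<B$. In particular, if $M\models\PA$ is $\kappa$-saturated then so is $R(M)$. Indeed, by quantifier elimination the conditions $A<x_0/x_1<B$ form a type over fewer than $\kappa$ elements of $M$, and this type is consistent because $Q(M)$ is dense.

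\begin{Proposition}\label{special}
Let $\lambda$ be an uncountable cardinal with $2^{<\lambda}=\lambda$. Then $\No(\lambda)$ is resplendent, and every completion $T$ of \PA{} has a model $M$ with $R(M)\iso\No(\lambda)$.
\end{Proposition}

\begin{proof}
The field $\No(\lambda)$ has size $\lambda$, and it is the union of the $\nu^+$-saturated fields $\No(\nu^+)$ for $\nu<\lambda$. So it is special. If $M$ is the special model of $T$ of size $\lambda$, then $R(M)$ is special too, and the two fields are isomorphic.

Given a countable theory consistent with the theory of $(\No(\lambda),\bar a)$, take a special model of size $\lambda$ of their union. Its reduct is special, hence isomorphic to $(\No(\lambda),\bar a)$. This proves resplendence.
\end{proof}

A resplendent real closed field has a \PA{} integer part, since this is expressed by a recursive theory in one new predicate. Combining Proposition~\ref{special} with Theorem~\ref{card} gives the following.

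\begin{Theorem}\label{char}
Assume {\rm GCH}. For an $\varepsilon$-number $\lambda$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\No(\lambda)$ has a \PA{} integer part;
\item[{\rm (ii)}] every completion of \PA{} has a model whose real closure is isomorphic to $\No(\lambda)$;
\item[{\rm (iii)}] $\No(\lambda)$ is resplendent;
\item[{\rm (iv)}] $\lambda$ is a cardinal.
\end{itemize}
\end{Theorem}

\section{One Cardinal beyond Saturation}\label{beyond}

Fix a regular uncountable cardinal $\kappa$. When $2^{<\kappa}>\kappa$ the field $\No(\kappa)$ is not saturated in its own cardinality, and the argument of \S\ref{gch} is unavailable. We nevertheless prove

\begin{Theorem}\label{plus}
If $2^{<\kappa}\le\kappa^+$, then every completion $T$ of \PA{} has a model $M$ with $R(M)\iso\No(\kappa)$. In particular, if $2^{\aleph_0}\le\aleph_2$ then $\No(\omega_1)$ has a \PA{} integer part.
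\end{Theorem}

\subsection*{Constructible fields}

{\em Small} means of size less than $\kappa$. A type over $A$ in the theory of real closed fields is {\em isolated} if it is implied by its restriction to a small subset of $A$. Thus $\tp(y/A)$ is isolated if and only if $y$ lies in the real closure $F$ of $A$, or the cut of $y$ over $F$ is {\em small}, meaning that its lower side has a small cofinal subset and its upper side has a small coinitial subset.

A real closed field $E$ is {\em constructible over} $F\subseteq E$ if it has an enumeration $(a_\xi)$ in which each $\tp(a_\xi/F\cup\{a_\eta:\eta<\xi\})$ is isolated. It is {\em constructible} if this holds with $F=\emptyset$.

For finite tuples, $\tp(\bar a\bar b/A)$ is isolated if and only if $\tp(\bar a/A)$ and $\tp(\bar b/A\bar a)$ are. Since $\kappa$ is regular, it follows that if $|E|\le\kappa$ and every finite tuple from $E$ has isolated type over $F$, then $E$ is constructible over $F$.

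The Ressayre--Shelah uniqueness theorem says that any two $\kappa$-saturated constructible models of a countable complete theory are isomorphic; see \cite[IV, 3.9]{Sh} or \cite[Appendix B]{APC}. For $\kappa=\aleph_1$ the next lemma is the form of Esterle's theorem used in \cite{APC}.

\begin{Lemma}\label{unique}
Every $\kappa$-saturated constructible real closed field is isomorphic to $\No(\kappa)$.
\end{Lemma}

\begin{proof}
It is enough to check that $\No(\kappa)$ has both properties. Saturation follows from Fact~\ref{facts}(i). List the elements in order of increasing length. The predecessors of any one of them lie in a real closed field $\No(\varepsilon)$ with $\varepsilon<\kappa$. By Fact~\ref{facts}(iv), every cut in a subfield of $\No(\varepsilon)$ is small.
\end{proof}

\subsection*{Extending a model of PA}

Let $M\models\PA$ have size at most $\kappa$, and put $K=R(M)$. A {\em condition} is a small set $q$ of formulas in one variable $x$, with parameters in $M$, that is consistent with the elementary diagram of $M$ and contains a formula $0\le x<b$ with $b\in M$. We take conditions to be closed under conjunction.

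If $c$ realizes a condition, then $M(c)=\{t(c):t\hbox{ a definable function}\}$ is a cofinal elementary extension of $M$. A condition $q$ {\em decides} a sequence $\bar t$ of definable functions if the real closed field type of $\bar t(c)$ over $K$ is the same for all realizations $c$ of $q$. By quantifier elimination, each formula in this type can be written as an arithmetic formula in $x$ over $M$. By compactness it follows from a single formula of $q$.

The only further property of \PA{} that we use is a consequence of induction: $Q(M)$ has no definable convex subgroups other than $\{0\}$ and itself.

\begin{Lemma}\label{isolated}
If a condition $q$ decides a finite tuple $\bar t$, then the type that it decides is isolated.
\end{Lemma}

\begin{proof}
Let $c$ realize $q$ and let $\bar y=(y_1,\dots,y_n)=\bar t(c)$. We may assume that $\bar y$ is algebraically independent over $K$. Write $\bar y'=(y_1,\dots,y_{n-1})$ and $y=y_n$. Let $F$ and $E$ be the real closures of $K(\bar y')$ and $K(\bar y)$. By induction on $n$ it suffices to show that $y$ has a small cut over $F$.

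Note that $K$ is cofinal in $E$. Let $v$ be the standard valuation, whose ring consists of the finite elements. We shall repeatedly use the following pigeonhole principle: among any $\kappa$ formulas true of $\bar y$, there are $\kappa$ that follow from the same formula of $q$.

\smallskip
\n{\bf Claim.} Every $\gamma\in vE\setminus vF$ has a small cut over $vF$.

\smallskip
First suppose $e\in E$ is positive and $v(e)\notin vK$. Write $e=G(\bar y)$ with $G$ semialgebraic over $K$. Then $B=\{b\in Q(M):|b|<e\}$ is a proper nontrivial convex subgroup. If $B$ had cofinality $\kappa$, one formula $\phi\in q$ would imply $b<G(\bar t(x))$ for cofinally many $b\in B$. Then
$$B=\{b:M\models\forall x\,(\phi(x)\to|b|<G(\bar t(x)))\}$$
would be definable, which is impossible. The same argument applies to the set of elements above $B$. So $v(e)$ has a small cut over $vK$.

Since $F$ has finite transcendence degree over $K$, the group $vF$ is a union of countably many cosets $\gamma_0+vK$. Applying the preceding paragraph to each $\gamma-\gamma_0$ proves the claim.

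\smallskip
Now consider $\Delta=\{v(y-g):g\in F\}$.

\medskip
\n{\bf Case 1.} $\Delta$ has a largest element.

\smallskip
After a translation and a change of sign, we may assume that this element is $v(y)$ and that $y>0$. If $v(y)\notin vF$, the cut of $y$ is small by the claim. If $v(y)=v(h)$ with $h\in F^{>0}$, then $y/h$ is finite and is not infinitesimally close to any element of $F$. The cut of $y$ is then determined by the countable set $\Q h$.

\medskip
\n{\bf Case 2.} $\Delta$ has no largest element.

\smallskip
Here $\Delta$ is an initial segment of $vF$. For $h\in F^{>0}$, there is $g\in F$ with $|y-g|<h$ if and only if $v(h)\in\Delta$. Any family of such intervals $(g-h,g+h)$ with the $v(h)$ cofinal in $\Delta$ determines the cut of $y$. So we are done unless $\Delta$ has cofinality $\kappa$, which we now assume.

Choose $h=H(\bar y')\in F^{>0}$, with $H$ semialgebraic over $K$, so that $v(h)+vK$ meets $\Delta$ cofinally. The set
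$$S=\{\epsilon\in Q(M)^{>0}:|y-g|<\epsilon h\hbox{ for some }g\in F\}$$
is closed upwards and under halving, and it has coinitiality $\kappa$. Take a decreasing coinitial sequence $(\epsilon_\alpha)_{\alpha<\kappa}$ in $S$, with witnesses $g_\alpha$. Passing to a subsequence, we may assume that $g_\alpha=G(\bar a_\alpha,\bar y')$ for one parameter-free semialgebraic function $G$ and tuples $\bar a_\alpha$ from $M$, and that one formula $\phi\in q$ implies all the inequalities $|y-g_\alpha|<\epsilon_\alpha h$. Then a positive $\epsilon$ belongs to $S$ if and only if
$$M\models\exists\bar a\,\forall x\,\bigl(\phi(x)\to|t_n(x)-G(\bar a,\bar t'(x))|<\epsilon H(\bar t'(x))\bigr),$$
where $\bar t'=(t_1,\dots,t_{n-1})$. So $\{b\in Q(M):|b|\notin S\}$ is a definable proper convex subgroup. It must be trivial, and hence the $\epsilon_\alpha$ are coinitial in $K^{>0}$.

Choose polynomials $P_\alpha\in K[X_1,\dots,X_n]$ with $P_\alpha(\bar y',g_\alpha)=0$, normalized so that the largest absolute value of a coefficient is $1$. Passing to a subsequence, assume that their degrees are at most $d$. As $K$ is cofinal in $E$, the mean value theorem gives a single $m\in K$ with $|P_\alpha(\bar y)|\le m\epsilon_\alpha$ for all $\alpha$. Passing to a subsequence once more, assume that all these inequalities follow from one formula $\psi\in q$.

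No nonzero polynomial over $K$ vanishes at $\bar t(a)$ for every $a\in\psi(M)$, since it would then vanish at $\bar y$. Hence there are finitely many $a_1,\dots,a_k\in\psi(M)$ such that the $K$-linear map
$$P\mapsto\bigl(P(\bar t(a_1)),\dots,P(\bar t(a_k))\bigr)$$
is injective on polynomials of degree at most $d$. This map has a linear left inverse, so there is $\eta\in K^{>0}$ with $\max_i|P(\bar t(a_i))|\ge\eta$ for every normalized $P$. Taking $\alpha$ with $m\epsilon_\alpha<\eta$ gives a contradiction.
\end{proof}

The failure of $2^{<\kappa}=\kappa$ now works in our favor, through the familiar splitting argument for the density of isolated types.

\begin{Lemma}\label{step}
Assume $2^{<\kappa}>\kappa$. Every condition $p$ has a realization $c$ such that $R(M(c))$ is constructible over $R(M)$.
\end{Lemma}

\begin{proof}
List the definable functions as $(t_i)_{i<\kappa}$. We build increasing conditions $q_i\supseteq p$ such that $q_i$ decides $(t_j)_{j<i}$, taking unions at limits. Given $q_i$, let $F$ be the real closure of $K(t_j(c):j<i)$ for a realization $c$ of $q_i$. Its isomorphism type does not depend on $c$, and $|F|\le\kappa$. Each $b\in F$ is named by a semialgebraic function of the $t_j(x)$, so $t_i(x)<b$ is a formula over $M$.

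Suppose that no condition extending $q_i$ determines the position of $t_i(x)$ relative to $F$. Then none is consistent with an equation $t_i(x)=b$. So for each such condition $q$ there is $b\in F$ for which both $t_i(x)<b$ and $t_i(x)>b$ are consistent with $q$; say that $b$ splits $q$.

Fix $\nu<\kappa$ with $2^\nu>\kappa$. Starting with $q_i$, define conditions $q^s$ and elements $b_s$ splitting them, for $s\in2^{\le\nu}$. To obtain $q^{s\cat0}$ add $t_i(x)<b_s$, to obtain $q^{s\cat1}$ add $t_i(x)>b_s$, and take unions at limits. If $s<s'$ in $2^\nu$ have longest common initial segment $r$, then $b_s<b_r<b_{s'}$. This gives $2^\nu$ elements of $F$, a contradiction. So $q_{i+1}$ exists.

Let $c$ realize $\bigcup_i q_i$. By Lemma~\ref{isolated} every finite tuple from $M(c)$, and hence from $R(M(c))$, has isolated type over $K$. Since $|R(M(c))|\le\kappa$, this field is constructible over $K$.
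\end{proof}

\n{\em Proof of Theorem~\ref{plus}.}\enspace
By Proposition~\ref{special} we may assume $2^{<\kappa}=\kappa^+$, so that $(\kappa^+)^{<\kappa}=\kappa^+$. Let $M_0\models T$ have size and cofinality $\kappa$. Any enumeration of $R(M_0)$ in type $\kappa$ shows that it is constructible.

Over a model of cofinality $\kappa$, the finite subsets of a small type have realizations below a common bound, so the type extends to a condition. Using Lemma~\ref{step} and the usual bookkeeping, build a continuous chain $(M_\xi)_{\xi<\kappa^+}$ of cofinal elementary extensions of $M_0$, each of size $\kappa$, such that $R(M_{\xi+1})$ is constructible over $R(M_\xi)$ and every small type over any $M_\xi$ is eventually realized. The union $M$ is $\kappa$-saturated. Hence $R(M)$ is $\kappa$-saturated and constructible, and Lemma~\ref{unique} applies.
\qed

\begin{Remark}
{\rm Under Martin's Axiom with $2^{\aleph_0}=\aleph_2$ there is a $<^*$-increasing $\omega_2$-sequence in $\omega^\omega$. It remains increasing in every nonprincipal ultrapower $\R^\omega/U$, so no such ultrapower embeds in $\No(\omega_1)$. Theorem~\ref{plus} still gives $\No(\omega_1)$ an integer part that is a model of true arithmetic.}
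\end{Remark}

\section{Independence}\label{indep}

The aim of this section is to show that Theorem~\ref{plus} is all that the size of the continuum can tell us about $\No(\omega_1)$.

\begin{Theorem}\label{main}
Assume $V=L$, and let $\mu\ge\aleph_3$ be a cardinal of uncountable cofinality. There are two ccc forcing extensions, both satisfying $2^{\aleph_0}=\mu$, such that $\No(\omega_1)$ has a \PA{} integer part in one and has none in the other.
\end{Theorem}

\subsection*{Long chains}

\begin{Proposition}\label{chains}
{\rm (i)} If $\lambda$ is a singular cardinal and $\omega^\omega$ has a $<^*$-increasing sequence of length $\lambda^+$, then $\No(\lambda)$ has no \PA{} integer part.

{\rm (ii)} Let $\lambda$ be regular and uncountable, and assume $2^\lambda=\lambda^+$. In any ccc extension in which $\omega^\omega$ has a $<^*$-increasing sequence of length $\lambda^{++}$, the field $\No(\lambda)$ has no \PA{} integer part.
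\end{Proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{dominance} and Fact~\ref{facts}(iv), since $\omega$ embeds in $2^\omega$.

For (ii), work in the extension. Let $(f_\xi)_{\xi<\lambda^{++}}$ be the sequence and suppose that $M$ is a \PA{} integer part of $\No(\lambda)$. Every $X\subseteq\omega$ is coded in $M$, by the ternary digits of the real number $\sum_{n\in X}3^{-n-1}$. So each $f_\xi$ is the restriction of a definable function $c_\xi$. For $\xi<\eta$, overspill gives a nonstandard $d(\xi,\eta)$ such that $c_\xi(i)<c_\eta(i)$ for all nonstandard $i$ with $0<i<d(\xi,\eta)$.

For $\alpha<\lambda$ let $w_\alpha$ consist of $\omega$ plus signs followed by $\alpha$ minus signs. These numbers decrease and are coinitial among the positive infinite elements of $\No(\lambda)$. Put $N_\alpha=\fl{w_\alpha}$, and let $h(\xi,\eta)$ be the least $\alpha$ with $N_\alpha<d(\xi,\eta)$.

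Since the forcing is ccc and $\lambda$ has uncountable cofinality, there is a ground model function $h':[\lambda^{++}]^2\to\lambda$ with $h\le h'$ everywhere. The Erd\H{o}s--Rado theorem $(2^\lambda)^+\to(\lambda^+)^2_\lambda$, applied in the ground model, gives a set $H$ of size $\lambda^+$ on which $h'$ has a constant value $\alpha$. Then $(c_\xi(N_\alpha))_{\xi\in H}$ is strictly increasing, contrary to Fact~\ref{facts}(iv).
\end{proof}

A finite support iteration of Hechler forcing is ccc and adds a $<^*$-increasing sequence as long as the iteration. Performing such an iteration of length $\lambda^{++}$ or $\lambda^+$ over a model of GCH, we see that the bounds in Theorem~\ref{plus} and, for singular cardinals, in Proposition~\ref{special} are best possible.

\begin{Corollary}
Assume {\rm GCH} and let $\lambda$ be an uncountable cardinal. There is a ccc extension in which $\No(\lambda)$ has no \PA{} integer part, and in which $2^{<\lambda}=\lambda^{++}$ if $\lambda$ is regular and $2^{<\lambda}=\lambda^+$ if $\lambda$ is singular.
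\end{Corollary}

Taking $\lambda=\omega_1$ and then adding $\mu$ Cohen reals proves the negative half of Theorem~\ref{main}.

\subsection*{Two combinatorial tools}

For the positive half we shall build a field of random variables. Its cuts will be controlled by a result from voting theory, a special case of the theorem of Jiang, Munagala and Wang \cite{JMW} on approximately stable committees. We include a short version of their argument.

\begin{Lemma}\label{committee}
For each $\delta>0$ there is $k<\omega$ with the following property. If $W$ is a finite nonempty set of functions from a finite probability space to a linear order, then there are $w^1,\dots,w^k\in W$ such that $P(w>\max_iw^i)\le\delta$ for every $w\in W$.
\end{Lemma}

\begin{proof}
Fix $j\ge1$. If $j+1$ functions are drawn independently from any distribution on $W$, then at each point of the space the first exceeds all the others with probability at most $1/(j+1)$. By the minimax theorem there is therefore a random $j$-tuple $\sigma$ from $W$ such that, for every $w\in W$, the event $w>\max\sigma$ has probability at most $1/(j+1)$. Here the probability is taken over both $\sigma$ and the point.

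At each point let $\tau$ be a median of $\max\sigma$. Then $P(w>\tau)\le2/(j+1)$ for every $w\in W$. At each point, the maximum of $j$ independent copies of $\sigma$ is below $\tau$ with probability at most $2^{-j}$. So some $j^2$ members of $W$ have maximum at least $\tau$ outside a set of measure at most $2^{-j}$. It remains to choose $j$ with $2/(j+1)+2^{-j}\le\delta$.
\end{proof}

We also need the high Davies trees of Soukup and Soukup \cite{SS}. Under GCH and the square principles, and so in $L$, for each $\mu>\aleph_1$ of uncountable cofinality there is a sequence $(N_\beta)_{\beta<\mu}$ of countably closed elementary submodels of some $H(\chi)$, each of size $\aleph_1$, with two properties. Every countable subset of $\mu$ belongs to some $N_\beta$, and each union $\bigcup_{\beta'<\beta}N_{\beta'}$ is a union of countably many countably closed elementary submodels. A countable set belongs to such a model exactly when it is a subset of it. Intersecting the models with $\mu$ gives the following.

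\begin{Fact}\label{davies}
Assume $V=L$ and let $\mu$ be as in Theorem~\ref{main}. There are sets $S_\beta\subseteq\mu$, for $\beta<\mu$, each of size at most $\aleph_1$, such that every countable subset of $\mu$ is contained in some $S_\beta$, and for each $\beta>0$ there are sets $S_{\beta,j}\subseteq\mu$ with
$$\bigcup_{\beta'<\beta}[S_{\beta'}]^{\le\omega}=\bigcup_{j<\omega}[S_{\beta,j}]^{\le\omega}.$$
\end{Fact}

\subsection*{A field of random variables}

Assume $V=L$ and fix $\mu$ as in Theorem~\ref{main}. Let $K_0$ be a countable real closed field with a \PA{} integer part $M_0$, and fix an enumeration of $K_0$. Let $\Omega=2^\mu$ carry the fair product measure $P$, and let $U$ be a nonprincipal ultrafilter on $\omega$.

To a sequence $(A_n)$ of clopen subsets of $\Omega$ assign the measure $\lim_UP(A_n)$. Let $\B$ be the Boolean algebra of all such sequences modulo those of measure zero. This is a Loeb measure algebra \cite{L}; in particular it is complete and ccc. It has size at most $\mu^{\aleph_0}=\mu$ and contains $\mu$ independent events of probability $1/2$. So it forces $2^{\aleph_0}=\mu$.

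Let $\cR$ be the set of ground model sequences $f=(f_n)$ of locally constant functions $f_n:\Omega\to K_0$. Each $f_n$ has finite range and depends on finitely many coordinates. For a formula $\phi$ in the language of $(K_0,M_0)$ and a tuple $\bar f$ from $\cR$, let $\bv{\phi(\bar f)}\in\B$ be the class of the sequence of clopen sets on which $\phi(\bar f_n)$ holds.

Let $G\subseteq\B$ be generic. Identifying $f$ and $g$ when $\bv{f=g}\in G$ gives a structure $(K,M)$, in which we write $f_G$ for the class of $f$. Witnesses to existential formulas can be chosen to be locally constant, so \L o\'s's theorem holds and $(K,M)\equiv(K_0,M_0)$. Thus $M$ is a \PA{} integer part of the real closed field $K$. We shall show that $K\iso\No(\omega_1)$ in $V[G]$.

\begin{Lemma}\label{sat}
In $V[G]$ the field $K$ is $\aleph_1$-saturated.
\end{Lemma}

\begin{proof}
Let $\dot A$ and $\dot B$ be names forced to be countable subsets of $K$ with $\dot A<\dot B$. By the ccc there are $f^i\in\cR$, for $i<\omega$, such that every element of $\dot A\cup\dot B$ is forced to be some $f^i_G$. Represent the Boolean values of $f^i_G\in\dot A$ and $f^i_G\in\dot B$ by sequences of clopen sets $(A^i_n)_n$ and $(B^i_n)_n$. Put
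$$E^k_n=\bigcup_{i,j<k}\bigl(A^i_n\cap B^j_n\cap\{f^i_n\ge f^j_n\}\bigr).$$
For each $k$ we have $\lim_UP(E^k_n)=0$. Let $k(n)$ be the largest $k\le n$ with $k\,P(E^k_n)\le1$. Then $k(n)$ tends to infinity along $U$, and $\lim_UP(E^{k(n)}_n)=0$.

Choose a locally constant $g_n$ such that, outside $E^{k(n)}_n$ and for all $i<k(n)$, we have $f^i_n<g_n$ on $A^i_n$ and $g_n<f^i_n$ on $B^i_n$. It is then forced that $\dot A<g_G<\dot B$.
\end{proof}

For $S\subseteq\mu$ and a ground model function $h:\omega\to\omega\setminus\{0\}$, the {\em block} $\cR(S,h)$ consists of those $f\in\cR$ for which each $f_n$ depends only on coordinates in $S$ and takes its values among the first $h(n)$ elements of $K_0$.

\begin{Lemma}\label{cuts}
Suppose that, in $V$, the set ${\cal D}\subseteq\cR$ is the union of a countable set and countably many blocks. Let $F$ be the real closure in $K$ of the field generated by $\{f_G:f\in{\cal D}\}$. Then in $V[G]$ every element of $K\setminus F$ has a cut over $F$ determined by countably many elements.
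\end{Lemma}

\begin{proof}
Fix $y\in\cR$. By symmetry it is enough to find a countable cofinal subset of $\{w\in F:w<y_G\}$.

Choose a parameter-free semialgebraic function $H$, a finite list of the given blocks, and a tuple $\bar g$ from the given countable set. Let $W$ be the set of sequences $(H(\bar f_n,\bar g_n))_n$, where the entries of $\bar f$ range over the listed blocks. The field $F$ is the union of countably many sets $\{w_G:w\in W\}$, so we may treat one $W$ at a time. Since blocks are defined separately at each $n$, we can write $W=\prod_nW_n$.

Let $Z_n$ be a finite set of coordinates containing those on which $y_n$ and $\bar g_n$ depend. Let $W^*_n\subseteq W_n$ consist of the functions obtained when $\bar f_n$ depends only on $Z_n$. This set is finite, because the entries of $\bar f_n$ take their values in fixed finite sets. Moreover, fixing the coordinates outside $Z_n$ in any member of $W_n$ produces a member of $W^*_n$.

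For $w\in W_n$ let $\tilde w$ equal $w$ where $w<y_n$, and $-\infty$ elsewhere. Given $m\ge1$, take $k$ from Lemma~\ref{committee} for $\delta=1/m$. For each $n$ there are $w^1_n,\dots,w^k_n\in W^*_n$ such that
$$P\bigl(\tilde w>\max_i\tilde w^i_n\bigr)\le1/m$$
for all $w\in W^*_n$. By Fubini's theorem the same holds for all $w\in W_n$. As $k$ does not depend on $n$, we obtain a finite set $W^{(m)}=\{w^1,\dots,w^k\}\subseteq W$.

For any $w\in W$, the Boolean value of the statement
$$w<y,\ \hbox{ and no }w'\in W^{(m)}\hbox{ satisfies }w\le w'<y$$
has measure at most $1/m$. The infimum of these values over $m$ is $0$, so one of them is not in $G$. Thus whenever $w_G<y_G$, some $w'$ in the countable set $\bigcup_mW^{(m)}$ satisfies $w_G\le w'_G<y_G$.
\end{proof}

\n{\em Proof of Theorem~\ref{main}.}\enspace
It remains to show that $K$ is constructible in $V[G]$, with $\kappa=\aleph_1$. Work in $V$. By CH we can list the functions $h$ as $(h_\alpha)_{\alpha<\omega_1}$, and each block $\cR(S_\beta,h_\alpha)$ has size at most $\aleph_1$. Every $f\in\cR$ depends on only countably many coordinates, so these blocks cover $\cR$.

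Enumerate $\cR$, with repetitions, by going through the pairs $(\alpha,\beta)\in\omega_1\times\mu$ in lexicographic order and listing $\cR(S_\beta,h_\alpha)$ in order type at most $\omega_1$. By Fact~\ref{davies}, at any point of stage $(\alpha,\beta)$ the set of elements already listed is the union of a countable set with
$$\bigcup_{\alpha'<\alpha}\cR(\mu,h_{\alpha'})\ \cup\ \bigcup_{j<\omega}\cR(S_{\beta,j},h_\alpha),$$
where the second union is omitted if $\beta=0$. So Lemma~\ref{cuts} shows that each element has isolated type over its predecessors. By Lemmas~\ref{sat} and~\ref{unique}, $K\iso\No(\omega_1)$ in $V[G]$, and the image of $M$ is a \PA{} integer part.
\qed

\begin{Remark}
{\rm The integer part just constructed is elementarily equivalent to $M_0$, so it can be made a model of true arithmetic. We have proved the positive half of Theorem~\ref{main} only for $\omega_1$. We leave open whether $\No(\lambda)$ can have a \PA{} integer part when $\lambda>\omega_1$ is regular and $2^{<\lambda}>\lambda^+$, or when $\lambda$ is singular and is not a strong limit.}
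\end{Remark}

\end{document}
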